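\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,algorithm,algorithmic}
\usepackage[numbers]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ep}{\epsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal First-Order Rates for Nonconvex--Nonconcave\\
Min-Max Problems under the Minty Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the first-order oracle complexity of smooth min-max problems and operator equations $F(x)=0$ under the Minty condition, and under its weak form. The known dimension-free bounds for reaching $\|F(x)\|\le\ep$ are $O(\ep^{-2})$ exact or $O(\ep^{-4})$ stochastic evaluations of $F$. We prove that when the Jacobian of $F$ is Lipschitz, a restarted extragradient method needs only $O(\ep^{-3/2})$ exact or $O(\ep^{-3})$ stochastic evaluations. It computes no Jacobian, uses each sample once, and loses no logarithmic factor in $\ep$. We also prove matching lower bounds for all randomized algorithms. The two bounds agree in the accuracy, both smoothness constants, the initial distance and the noise level. The method builds on the ball-controlled stopping rule that Fang, Lin and Zhang introduced for nonconvex SGD.
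\end{abstract}

\section{Introduction}\label{sec:intro}
Min-max problems describe adversarial training, generative models and learning in games. In these applications the objective is seldom convex in the minimizing variable or concave in the maximizing one. We study
\begin{equation}\label{eq:problem}
\min_{x_-}\ \max_{x_+}\ f(x_-,x_+),\qquad
F(x):=\big(\nabla_{x_-}f(x),\,-\nabla_{x_+}f(x)\big),
\end{equation}
and seek a point $x=(x_-,x_+)\in\R^d$ at which the field $F$ is small. Our algorithm applies to any operator $F:\R^d\to\R^d$, whether or not it comes from a function $f$.

Without further structure such problems are intractable \citep{hpv,dsz}. The standard assumption that restores tractability is the \emph{Minty condition}: some $x^*$ satisfies $\ip{F(x)}{x-x^*}\ge0$ for all $x$. It compares each point with one solution only, so it is much weaker than monotonicity. The classical method for this class is the \textbf{extragradient} method \citep{korpelevich}, shown in Algorithm~\ref{alg:meta}.

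\begin{algorithm}[h]
\caption{Extragradient (basic form)}\label{alg:meta}
\begin{algorithmic}[1]
\FOR{$k=0,1,\dots$}
\STATE $z^k\leftarrow x^k-\gamma F(x^k)$,\quad $x^{k+1}\leftarrow x^k-\eta F(z^k)$
\ENDFOR
\end{algorithmic}
\end{algorithm}

For monotone operators, the residual $\|F(x)\|$ can be brought below $\ep$ with $O(\ep^{-1})$ exact evaluations \citep{yoonryu} or $\tilde O(\ep^{-2})$ stochastic ones \citep{chenluo}. Under the Minty condition the corresponding bounds are $O(\ep^{-2})$ \citep{danglan} and $\tilde O(\ep^{-4})$ \citep{iusem}. Later work has enlarged the class of admissible operators considerably \citep{ddj,pethick22,fan,akw}, but has kept these two exponents. A Lipschitz Jacobian is known to help methods that evaluate the Jacobian \citep{perseus,vyas}. To our knowledge, it has given no dimension-free improvement for methods that evaluate only $F$.

Nonconvex minimization looks different. There a Lipschitz Hessian improves the first-order complexity from $\ep^{-2}$ to $\ep^{-7/4}$ \citep{guilty,lilin}, and the stochastic complexity from $\ep^{-4}$ to $\ep^{-7/2}$ \citep{flz}. Those proofs measure progress by the objective value, which has no such role in a min-max problem. This leaves two questions.
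\begin{enumerate}[(i)]\itshape
\item Can a first-order method beat $\ep^{-2}$ and $\ep^{-4}$ under the Minty condition when the Jacobian is Lipschitz?
\item What is the optimal complexity, with and without this assumption?
\end{enumerate}

For question (i) we use the idea of Fang, Lin and Zhang \citep{flz}. They run SGD until it leaves a ball of radius about $\sqrt\ep$. Leaving the ball forces progress, while staying in it makes the average iterate nearly stationary, because the gradient is nearly affine there. The second half of this argument carries over to operators. The first half does not: after an exit from a ball of radius $B$ in $K$ steps, the usual analysis lowers the squared distance to $x^*$ by only about $B^2/K$, which gives $\ep^{-2}$ again. We therefore restart at the \emph{midpoint} between the center and the exit point. This lowers the squared distance by $B^2/4$, however long the exit took.

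For question (ii) we construct min-max problems on which no randomized algorithm does better than the resulting method.

\subsection{Our Contributions}
Let $L$ and $\rho$ be the Lipschitz constants of $F$ and of its Jacobian, $D$ the initial distance to $x^*$, and $\sigma^2$ the oracle variance.
\begin{enumerate}[(i)]
\item For small $\ep$ we find a point with $\|F(x)\|\le\ep$ in
\[
O\!\left(\frac{L\sqrt\rho\,D^2}{\ep^{3/2}}+\frac{\sigma^2\rho D^2}{\ep^{3}}\right)
\]
oracle calls. The bound holds under the weak Minty condition for every fixed parameter $\tau L<1$.
\item We prove that this bound is optimal for randomized algorithms, already for min-max problems under the ordinary Minty condition. The same theorem shows that $L^2D^2\ep^{-2}+\sigma^2L^2D^2\ep^{-4}$ is optimal when only $F$ is Lipschitz.
\item For variational inequalities on a compact convex set, we improve the cost of a strong gap $\delta$ from $O(\delta^{-2})$ to $O(\delta^{-3/2})$.
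\end{enumerate}

\paragraph{Organization}
\S\ref{sec:main} gives the algorithm and the theorems, \S\ref{sec:related} compares them with earlier work, and \S\ref{sec:conclusion} lists open questions. Appendix~\ref{app:sketch} divides the argument into four propositions. The remaining appendices contain the full proofs.

\paragraph{Notation}
$\|\cdot\|$ is the Euclidean norm or the operator norm of a matrix or tensor. $P_W$ is the orthogonal projection onto a subspace $W$. The letters $c,C$ denote positive universal constants that may change between occurrences. $\tilde O$ hides logarithmic factors.

\section{Algorithm and Main Result}\label{sec:main}

\subsection{Assumptions and Definitions}

\begin{assumption}[Smoothness]\label{as:smooth}
$F$ is $L$-Lipschitz, and its Jacobian satisfies $\|\nabla F(x)-\nabla F(x')\|\le\rho\|x-x'\|$ for all $x,x'$. We allow $\rho=\infty$, in which case only the first condition is imposed.
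\end{assumption}

For the field in \eqref{eq:problem}, this says that $f$ has a Lipschitz gradient and Hessian.

\begin{assumption}[Weak Minty Condition \citep{ddj}]\label{as:minty}
There are $\tau\in[0,1/L)$ and a point $x^*$ within distance $D$ of the starting point $\tilde x$ such that
\[
\ip{F(x)}{x-x^*}\ge-\tau\|F(x)\|^2\qquad\text{for all }x\in\R^d .
\]
We write $\theta:=1-\tau L\in(0,1]$. The Minty condition is the case $\tau=0$.
\end{assumption}

\begin{assumption}[Noise]\label{as:noise}
An oracle call at $x$ draws a fresh sample $\zeta$ and returns a vector $g(x;\zeta)$ with $\E g(x;\zeta)=F(x)$ and $\E\|g(x;\zeta)-F(x)\|^2\le\sigma^2$.
\end{assumption}

No continuity of $g(\cdot;\zeta)$ is required. The exact oracle is the case $\sigma=0$.

\begin{definition}
A point $x$ is an \emph{$\ep$-solution} if $\|F(x)\|\le\ep$. For $0<\ep\le LD$ put
\begin{equation}\label{eq:Q}
r:=\min\Big\{D,\ \max\big\{\ep/L,\ \sqrt{\ep/\rho}\big\}\Big\},\qquad
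\cQ:=\frac{D^2}{r^2}\left(\frac{Lr}{\ep}+\frac{\sigma^2}{\ep^2}\right).
\end{equation}
\end{definition}

Note that $\ep/L\le r\le D$. The three possible values of $r$ give
\[
\cQ=\begin{cases}
L^2D^2\ep^{-2}+\sigma^2L^2D^2\ep^{-4}, & \rho\ge L^2/\ep,\\
L\sqrt\rho\,D^2\ep^{-3/2}+\sigma^2\rho D^2\ep^{-3}, & \ep/D^2\le\rho\le L^2/\ep,\\
LD\ep^{-1}+\sigma^2\ep^{-2}, & \rho\le\ep/D^2 .
\end{cases}
\]
For fixed $0<\rho<\infty$, the middle case applies to all small $\ep$.

\subsection{Ball-Controlled Extragradient and Main Theorems}
Algorithm~\ref{alg:main} works in epochs. An epoch starts at an anchor $a$ and ends when the iterate leaves the ball of radius $B$ around $a$, or after $K$ steps. Each occurrence of $G(x)$ is the mean of $b$ new oracle calls at $x$. The extrapolation is repeated $J$ times, which lets us cover the whole range $\tau<1/L$.

\begin{algorithm}[h]
\caption{Ball-controlled extragradient with midpoint restarts}\label{alg:main}
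\begin{algorithmic}[1]
\STATE $a\leftarrow\tilde x$
\FOR{$e=1,\dots,T_1$}
\STATE $x^0\leftarrow a$,\quad $k\leftarrow0$
\WHILE{$k<K$ and $\|x^k-a\|\le B$}
\STATE $y^0\leftarrow x^k$;\quad $y^j\leftarrow x^k-\gamma G(y^{j-1})$ for $j=1,\dots,J$;\quad $z^k\leftarrow y^J$\label{ln:extra}
\STATE $x^{k+1}\leftarrow x^k-\eta G(z^k)$,\quad $k\leftarrow k+1$\label{ln:step}
\ENDWHILE
\STATE $\bar z_e\leftarrow\frac1k\sum_{i<k}z^i$ \hfill (candidate solution)
\STATE $a\leftarrow\frac12(a+x^k)$ \hfill (midpoint restart)
\ENDFOR
\RETURN $\bar z_e$ for a uniformly random $e\in\{1,\dots,T_1\}$
\end{algorithmic}
\end{algorithm}

\paragraph{Parameter Setting}
We make no attempt to optimize constants, and take
\begin{equation}\label{eq:par}
\begin{gathered}
\gamma=\frac{1-\theta/2}{L},\qquad \eta=\frac{\theta}{8L},\qquad
J=\Big\lceil\frac2\theta\log\frac{16}\theta\Big\rceil,\qquad B=\frac r6,\\
K=\Big\lceil\frac{100Lr}{\theta^2\ep}\Big\rceil,\qquad
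b=\max\Big\{1,\Big\lceil\frac{1300K\sigma^2}{(\theta LB)^2}\Big\rceil\Big\},\qquad
T_1=\Big\lceil\frac{200D^2}{B^2}\Big\rceil .
\end{gathered}
\end{equation}

\begin{theorem}[Upper Bound]\label{thm:upper}
Let Assumptions~\ref{as:smooth}--\ref{as:noise} hold and $0<\ep\le LD$. Algorithm~\ref{alg:main} makes at most $C\theta^{-7}\log(2/\theta)\,\cQ$ oracle calls and returns an $\ep$-solution with probability at least $22/25$. If $\sigma=0$, a deterministic stopping rule returns an $\ep$-solution with certainty within the same number of calls.
\end{theorem}

In the next theorem an algorithm may use arbitrary randomness and query arbitrary points.

\begin{theorem}[Lower Bound]\label{thm:lower}
There is a universal $c\in(0,1)$ with the following property. Let $0<\ep\le LD$, $\sigma\ge0$ and $r\le cD$. For every algorithm that makes fewer than $c\cQ$ calls, there are a $C^\infty$ problem \eqref{eq:problem}, in dimension polynomial in $\cQ$, and an oracle such that
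\begin{enumerate}[(i)]
\item Assumptions~\ref{as:smooth}--\ref{as:noise} hold with $\tau=0$ and $\tilde x=0$;
\item with probability at least $3/4$, the output is not an $\ep$-solution.
\end{enumerate}
If $\sigma=0$, this remains true when the oracle also returns the value of $f$.
\end{theorem}

For fixed $\theta$ and $r\le cD$, the complexity is therefore $\Theta(\cQ)$. The method also extends to constraints.

\begin{theorem}[Constrained Problems]\label{thm:constr}
Let $\cX$ be a compact convex set of diameter at most $D$, and let Assumption~\ref{as:smooth} hold on $\cX$ with $\rho<\infty$. Suppose some $x^*\in\cX$ has $\ip{F(x)}{x-x^*}\ge0$ for all $x\in\cX$. For $0<\delta\le L^2D^2/(L+\rho D)$, a deterministic method finds $\bar z\in\cX$ with $\max_{y\in\cX}\ip{F(\bar z)}{\bar z-y}\le\delta$ using
$O\big(LD^3\sqrt{L+\rho D}\;\delta^{-3/2}\big)$
exact evaluations of $F$ and projections onto $\cX$.
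\end{theorem}

\begin{remark}
The two factors of $\cQ$ have separate meanings. At most about $D^2/r^2$ balls can be left. Each ball costs $Lr/\ep+\sigma^2/\ep^2$ calls, which is the cost of a monotone problem of radius $r$ up to logarithms. We do not assume that $F$ is monotone in any of the balls.
\end{remark}

\section{Discussions on Related Works}\label{sec:related}
Table~\ref{tab} lists the dimension-free rates closest to ours.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|c|c|}
\hline
Condition & Oracle & Reference & Exact & Stochastic\\ \hline
Monotone & $F$ & \citep{yoonryu,chenluo} & $\ep^{-1}$ & $\ep^{-2}$\\ \hline
Minty & $F$ & \citep{danglan,iusem} & $\ep^{-2}$ & $\ep^{-4}$\\
Weak Minty & $F$ & \citep{ddj,pethick22,akw} & $\ep^{-2}$ & $\ep^{-4}$\\ \hline
Minty, Lipschitz Jacobian & $F,\nabla F$ & \citep{perseus,vyas} & $\ep^{-1}$ & --\\ \hline
(Weak) Minty, Lipschitz Jacobian & $F$ & Theorems~\ref{thm:upper}, \ref{thm:lower} & $\Theta(\ep^{-3/2})$ & $\Theta(\ep^{-3})$\\ \hline
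\end{tabular}
\caption{Oracle calls needed to reach accuracy $\ep$. Logarithmic factors are omitted from the earlier bounds; ours have none.}\label{tab}
\end{table}

\begin{enumerate}[(i)]
\item \textbf{Extragradient under Minty-type conditions:}
Diakonikolas, Daskalakis and Jordan \citep{ddj} introduced the weak Minty condition. The admissible range was extended to $\tau<1/(2L)$ in \citep{pethick22}, further by repeated extrapolation in \citep{fan}, and to $\tau<1/L$ by inexact resolvents in \citep{akw}. Our inner step follows the last two works, and Lemma~\ref{lem:step} is an estimate of their type. The improved exponents come from the outer loop.

\item \textbf{Ball-controlled restarts:}
The stopping rule, its radius $\sqrt{\ep/\rho}$, and the averaging of iterates that stay in the ball are from \citep{flz}. Li and Lin \citep{lilin} used a related restart to remove the logarithm from the $\ep^{-7/4}$ rate. Both papers concern minimization and rely on descent of the objective.

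\item \textbf{Midpoint steps:}
Averaging a point with its image is the Krasnosel'ski\u{\i}--Mann iteration \citep{bc}. Applied after several optimizer steps, it is the Lookahead method \citep{lookahead}, which has been studied for games in \citep{chavdarova,pethick23}. Our midpoint can also be viewed as a projection onto a separating half-space, as in \citep{solodov}. What we add is that triggering this step by exit from a ball changes the rate.

\item \textbf{Second-order methods:}
With Jacobian evaluations and regularized Newton subproblems, $O(\ep^{-1})$ iterations suffice \citep{perseus,vyas}. Agafonov et al.\ \citep{agafonov} allow inexact Jacobians, but under the Minty condition a constant Jacobian error brings back the exponent $2$. Theorem~\ref{thm:lower} shows that evaluations of $F$ alone cannot match the second-order rate in high dimension.
\end{enumerate}

\subsection{More Related Works}
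\paragraph{Lower Bounds}
Our exact-oracle instance combines a bilinear chain, as in \citep{ouyang}, with a one-sided nonlinear force, as in \citep{cdhs2}. Reading that force from the second half of a long linear block is an idea of Zhou \citep{zhou}, who used it to prove the $\ep^{-7/4}$ lower bound for minimization. Randomized versions of that bound appear in \citep{zss,zhang}. Our noisy instance adapts the chain of \citep{cdhs1} and the rare-revelation oracle of \citep{arjevani}. In both cases the additional difficulty is to preserve the Minty condition on the whole space.

\paragraph{Dimension-Dependent Methods}
Under the Minty condition, an ellipsoid method runs in time polynomial in $d$ and $\log(1/\ep)$ \citep{afsz}. This is consistent with Theorem~\ref{thm:lower}, where $d$ grows with $1/\ep$.

\section{Conclusions and Future Direction}\label{sec:conclusion}
Under the Minty condition and a Lipschitz Jacobian, the first-order complexity is $\Theta(\ep^{-3/2})$ with an exact oracle and $\Theta(\ep^{-3})$ with a stochastic one. Extragradient attains both rates once it is restarted at midpoints upon leaving a ball. We leave three questions open.
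\begin{enumerate}[(i)]
\item Do Lipschitz bounds on higher derivatives lower the exponents further?
\item What is the right dependence on $\theta$ as $\tau$ approaches $1/L$?
\item Is Theorem~\ref{thm:constr} optimal? We have no matching lower bound for the strong gap.
\end{enumerate}

\appendix
\section{Proof Sketches for Theorems~\ref{thm:upper} and~\ref{thm:lower}}\label{app:sketch}
Fix one epoch, with anchor $a$, next anchor $a^+$ and candidate $\bar z$. Let $\cK\le K$ be its number of steps. We say that the epoch \emph{exits} if $\|x^{\cK}-a\|>B$. Define
\[
\Lambda:=\sum_{k<\cK}\|x^k-z^k\|^2,\qquad
\Xi:=\sum_{k<\cK}\big(G(z^k)-F(z^k)\big),
\]
where $G(z^k)$ is the estimate used in Line~\ref{ln:step}.

\subsection{Part I: Leaving the Ball}
\begin{proposition}\label{prop:leave}
Conditionally on the past at the start of the epoch,
\[
\E\|a^+-x^*\|^2+\frac{B^2}{4}\PP(\mathrm{exit})+\frac{\theta^2}{400}\E\Lambda
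\le\|a-x^*\|^2+\frac{B^2}{200}.
\]
If $\sigma=0$, the last term can be dropped.
\end{proposition}
Up to noise, an extragradient step does not increase the distance to $x^*$. Thus $a$ and $x^{\cK}$ lie in a common ball around $x^*$. If they are far apart, their midpoint lies well inside that ball.

\subsection{Part II: Staying in the Ball}
\begin{proposition}\label{prop:stay}
If the epoch does not exit, $\Lambda\le100B^2/\theta^2$ and $\|\Xi\|\le5\sigma\sqrt{K/b}$, then $\|F(\bar z)\|\le\ep$.
\end{proposition}
The updates telescope, so the average of the vectors $F(z^k)$ is small. On the ball, this average is close to $F(\bar z)$.

\subsection{Part III: Hard Instances}
The next two propositions are stated in normalized units. Probabilities refer to the instance, the oracle and the algorithm together.

\begin{proposition}\label{prop:exact}
For all integers $m,N\ge1$ there is a random $C^\infty$ problem \eqref{eq:problem}, in dimension polynomial in $mN$, with the following properties. The field $F$ is $Cm$-Lipschitz, has a $C$-Lipschitz Jacobian, and satisfies the Minty condition with $\|x^*\|=2\sqrt N$. Any algorithm that evaluates $(f,F)$ fewer than $2mN$ times outputs a point with $\|F\|>1/48$ with probability at least $3/4$.
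\end{proposition}

\begin{proposition}\label{prop:noisy}
For every integer $N\ge1$ and $p\in(0,1]$ there are a random $C^\infty$ function $f$, in dimension polynomial in $N/p$, and an unbiased oracle for $F=\nabla f$ with variance at most $C(1-p)/p$, with the following properties. The field $F$ and its Jacobian are $C$-Lipschitz, and the Minty condition holds with $\|x^*\|=\sqrt N$. Any algorithm that makes at most $N/(8p)$ calls outputs a point with $\|F\|>1/2$ with probability at least $3/4$.
\end{proposition}
Each instance has $N$ stages, one for each ball. In the first, a stage is a linear chain that is discovered one site per call. In the second, a call reveals the next stage only with probability $p$.

\section{Auxiliary Lemmas}\label{app:aux}

\begin{lemma}[Averaging]\label{lem:avg}
Let $\bar z$ be the mean of $z^0,\dots,z^{K-1}$ and $V=\frac1K\sum_k\|z^k-\bar z\|^2$. Then
\[
\Big\|F(\bar z)-\frac1K\sum_kF(z^k)\Big\|\le\min\{L\sqrt V,\ \rho V/2\}.
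\]
Moreover, $V\le\frac1K\sum_k\|z^k-a\|^2$ for every point $a$.
\end{lemma}
\begin{proof}
The first bound follows from Lipschitz continuity and Cauchy--Schwarz. For the second, expand $F(z^k)$ at $\bar z$. The linear terms sum to zero, and the remainders have norm at most $\frac\rho2\|z^k-\bar z\|^2$. Finally, the mean minimizes the sum of squared distances.
\end{proof}

Fix a nonincreasing $C^\infty$ function $\chi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

\begin{lemma}[Cutoff]\label{lem:cut}
Let $R\ge\sqrt N\ge1$ and $M=3R\sqrt N$. Let $g$ be $C^\infty$ and satisfy, on $\{\|x\|\le2R\}$,
\[
|g|\le M,\qquad\|\nabla g\|\le C\sqrt N,\qquad\|\nabla^2g\|\le C,\qquad\|\nabla^3g\|\le C .
\]
Then $h(x)=\chi(\|x\|/R)\,(g(x)-M)$ satisfies derivative bounds of the same form everywhere. Furthermore,
\[
\nabla h(x)=\chi(\|x\|/R)\nabla g(x)+\mu(x)\,x,
\]
where $\mu\ge0$, and $\mu(x)=0$ for $\|x\|\le R$.
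\end{lemma}
\begin{proof}
For $j\le3$, the $j$th derivative of $\chi(\|x\|/R)$ has norm at most $CR^{-j}$. The bounds follow from the product rule and $R\ge\sqrt N$. Also $\mu=\chi'(\|x\|/R)(g-M)/(R\|x\|)$, and where $\chi'\neq0$ both factors in the numerator are nonpositive.
\end{proof}

The last lemma rests on the standard conditioning property of Haar matrices; see, e.g., \citep{vamp}.

\begin{lemma}[Haar Conditioning]\label{lem:haar}
Let $O_2,\dots,O_n$ be independent Haar orthogonal matrices on $\R^{d_0}$. Suppose finitely many products $O_iy$ or $O_i^\top y$ are observed, each chosen as a function of the earlier observations. Let $W_i$ be spanned by the vectors $y$ for which $O_iy$ was observed and by the observed vectors $O_i^\top y$. Conditionally on the observations:
\begin{enumerate}[(i)]
\item The matrices are independent. Each $O_i$ is known on $W_i$ and is a uniformly random isometry from $W_i^\perp$ onto $(O_iW_i)^\perp$.
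\item If $\dim W_i<d_0$, the subspace $Y$ is determined by the observations, and the unit vector $v$ is conditionally independent of $O_i$, then
\[
\E\|P_YO_iv\|\le\E\|P_{W_i}v\|+\sqrt{\dim Y/(d_0-\dim W_i)} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by induction on the observations. Each one concerns a single matrix, and a uniform isometry conditioned on the image or preimage of one vector is uniform between the orthogonal complements. For (ii), write $O_iv=O_iP_{W_i}v+O_iP_{W_i^\perp}v$. Given $v$, the second vector is uniform on a sphere of radius at most $1$ in a space of dimension $d_0-\dim W_i$. The mean square of its projection onto $Y$ is therefore at most $\dim Y/(d_0-\dim W_i)$.
\end{proof}

\section{Deferred Proofs of Part I: Leaving the Ball}

\begin{lemma}[One Step]\label{lem:step}
Let $z$ and $x^+$ be obtained from $x$ by Lines~\ref{ln:extra} and~\ref{ln:step}, and let $s^2=\sigma^2/b$. Then
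\[
\E\|x^+-x^*\|^2+\frac{\theta^2}{200}\E\|x-z\|^2\le\|x-x^*\|^2+\frac{13s^2}{(\theta L)^2}.
\]
\end{lemma}
\begin{proof}
Put $\lambda=\gamma L=1-\theta/2$, $\xi^j=G(y^j)-F(y^j)$ and $w^j=y^j-x+\gamma F(y^j)$. For $j\ge1$,
\[
w^j=\gamma\big(F(y^j)-F(y^{j-1})\big)-\gamma\xi^{j-1},\qquad
y^j-y^{j-1}=-w^{j-1}-\gamma\xi^{j-1}.
\]
Hence $L\|w^j\|\le\lambda L\|w^{j-1}\|+2\|\xi^{j-1}\|$. Write $w=w^J$ and $\nu=\frac52\sum_{j<J}\lambda^{J-1-j}\|\xi^j\|$. By Minkowski's inequality, $\E\nu^2\le25s^2/\theta^2$. Since $w^0=\gamma F(x)$ and $\lambda^J\le\theta/16$,
\[
L\|w\|\le\tfrac{\theta}{16}\|F(x)\|+\tfrac45\nu .
\]
From $x-z=\gamma F(z)-w$ we get $\|F(x)\|\le2\|F(z)\|+L\|w\|$. Substituting this and rearranging gives
\begin{equation}\label{eq:w}
L\|w\|\le\tfrac\theta4\|F(z)\|+\nu,\qquad
L\|x-z\|\le\tfrac54\|F(z)\|+\nu .
\end{equation}
Apply Assumption~\ref{as:minty} at $z$, and use $\gamma-\tau=\theta/(2L)$:
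\begin{align*}
\ip{F(z)}{x-x^*}
&\ge(\gamma-\tau)\|F(z)\|^2-\|F(z)\|\,\|w\|\\
&\ge\frac{\theta}{4L}\|F(z)\|^2-\frac\nu L\|F(z)\|
\ \ge\ \eta\|F(z)\|^2-\frac{2\nu^2}{\theta L}.
\end{align*}
The error of $G(z)$ is conditionally centered, with variance at most $s^2$. Expanding the square in $x^+=x-\eta G(z)$ therefore gives
\[
\E\|x^+-x^*\|^2\le\|x-x^*\|^2-\eta^2\E\|F(z)\|^2+\frac{\E\nu^2}{2L^2}+\eta^2s^2 .
\]
By \eqref{eq:w}, $\frac{\theta^2}{200}\|x-z\|^2\le\eta^2\|F(z)\|^2+\frac{\theta^2\nu^2}{100L^2}$. Add this in expectation. The noise terms total at most $(\frac{25}2+\frac1{64}+\frac14)\,s^2/(\theta L)^2$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:leave}]
The event $\{k<\cK\}$ is determined before step $k$. Apply Lemma~\ref{lem:step} on this event and sum over $k<K$. By the choice of $b$,
\[
\E\|x^{\cK}-x^*\|^2+\frac{\theta^2}{200}\E\Lambda
\le\|a-x^*\|^2+\frac{13K\sigma^2}{b(\theta L)^2}
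\le\|a-x^*\|^2+\frac{B^2}{100}.
\]
The noise term is zero if $\sigma=0$. The parallelogram law gives
\begin{equation}\label{eq:mid}
\|a^+-x^*\|^2=\tfrac12\|a-x^*\|^2+\tfrac12\|x^{\cK}-x^*\|^2-\tfrac14\|x^{\cK}-a\|^2 .
\end{equation}
On exit, $\|x^{\cK}-a\|^2>B^2$. Take expectations in \eqref{eq:mid} and insert the previous bound.
\end{proof}

\section{Deferred Proofs of Part II: Staying in the Ball}

\begin{proof}[Proof of Proposition~\ref{prop:stay}]
Without an exit, $\cK=K$ and all of $x^0,\dots,x^K$ lie within $B$ of $a$. Summing the updates gives
\[
\frac1K\sum_{k<K}F(z^k)=\frac{a-x^K}{\eta K}-\frac{\Xi}{K}.
\]
By \eqref{eq:par}, $B/(\eta K)\le\ep/3$ and $Kb\ge225\sigma^2/\ep^2$. The second inequality gives $\|\Xi\|/K\le5\sigma/\sqrt{Kb}\le\ep/3$.

Since $r\ge\ep/L$, we have $K\ge100/\theta^2$. The quantity $V$ in Lemma~\ref{lem:avg} thus satisfies
\[
V\le2B^2+2\Lambda/K\le4B^2 .
\]
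So $F(\bar z)$ differs from the average above by at most $\min\{2LB,2\rho B^2\}$. This is at most $\ep/3$, because $B=r/6$ and $r\le\max\{\ep/L,\sqrt{\ep/\rho}\}$. Adding the three errors proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Sum Proposition~\ref{prop:leave} over the epochs and divide by $T_1$. For the randomly selected epoch,
\[
\frac{B^2}4\PP(\mathrm{exit})+\frac{\theta^2}{400}\E\Lambda\le\frac{D^2}{T_1}+\frac{B^2}{200}\le\frac{B^2}{100}.
\]
Hence $\PP(\mathrm{exit})\le1/25$, and Markov's inequality gives $\PP(\Lambda>100B^2/\theta^2)\le1/25$. In each epoch $\Xi$ is a stopped martingale with at most $K$ increments, so $\E\|\Xi\|^2\le K\sigma^2/b$. Therefore $\PP(\|\Xi\|>5\sigma\sqrt{K/b})\le1/25$. Proposition~\ref{prop:stay} applies with probability at least $22/25$.

The algorithm makes at most $T_1(J+1)Kb$ calls, and
\[
T_1\le\frac{CD^2}{r^2},\qquad J+1\le\frac C\theta\log\frac2\theta,\qquad
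Kb\le K+\frac{1300K^2\sigma^2}{(\theta LB)^2}\le C\Big(\frac{Lr}{\theta^2\ep}+\frac{\sigma^2}{\theta^6\ep^2}\Big).
\]

If $\sigma=0$, stop at the first epoch that does not exit and has $\Lambda\le100B^2/\theta^2$, and return its candidate. Both conditions are observable. By Proposition~\ref{prop:leave}, every other epoch lowers $\|a-x^*\|^2$ by at least $B^2/4$. The rule therefore stops within $4D^2/B^2+1\le T_1$ epochs, and Proposition~\ref{prop:stay} applies.
\end{proof}

\section{Deferred Proofs of Part III: Hard Instances}
Fix a $C^\infty$ function $\phi:\R\to[-1,0]$ with
\[
\phi=0\ \text{ on }[-\tfrac1{10},\tfrac1{10}]\cup[1,\infty),\qquad
\phi=-1\ \text{ on }(-\infty,-\tfrac18]\cup[\tfrac18,\tfrac78],
\]
and let $\Phi(u)=\int_0^u\phi$. Then $|\Phi(u)|\le|u|$ and $\phi(u)(u-1)\ge0$ for all $u$. Both $\phi$ and $\Phi$ vanish on $[-\frac1{10},\frac1{10}]$.

Throughout this appendix we condition on the internal randomness of the algorithm, and we treat its output as one final query.

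\subsection{Proof of Proposition~\ref{prop:exact}}
\begin{enumerate}[(i)]
\item \textbf{The instance.}
Let $n=4mN$ and $x=(x_1,\dots,x_n)$ with $x_i\in\R^{d_0}$; the dimension $d_0$ is fixed in step (v). The odd sites form $x_-$ and the even sites form $x_+$. Divide the sites into $N$ consecutive \emph{segments} of length $4m$. In each segment, the first $2m$ sites are \emph{delay sites} and the last $2m$ are \emph{readout sites}.

Draw independent Haar matrices $O_2,\dots,O_n$. Fix a unit vector $v_1$, and set $v_i=O_iv_{i-1}$ and $x^*=(v_1,\dots,v_n)/\sqrt m$. Then $\|x^*\|=2\sqrt N$. For a segment $t$ and a player $\pi\in\{-,+\}$, let $q_{t,\pi}$ equal $v_i/\sqrt m$ on the $m$ readout sites of that segment belonging to $\pi$, and zero elsewhere. These vectors are orthonormal and satisfy $\ip{q_{t,\pi}}{x^*}=1$. Write $u_{t,\pi}=\ip{q_{t,\pi}}{x}$.

Let $\alpha=1/12$ and $R=C_1n^3$, with $C_1$ a large universal constant. Let $h_\pi(x_\pi)$ be the function obtained by applying Lemma~\ref{lem:cut} to $\alpha\sum_t\Phi(u_{t,\pi})$. The hypotheses of that lemma hold because the $q_{t,\pi}$ are orthonormal. Define
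\begin{align*}
f(x)={}&m\Big[\sum_{i<n}(-1)^{i+1}\ip{x_{i+1}}{O_{i+1}x_i}+\tfrac12\|x_1\|^2-\tfrac12\|x_n\|^2\Big]\\
&-2\sqrt m\,\ip{v_1}{x_1}+h_-(x_-)-h_+(x_+).
\end{align*}
Its field is $F(x)=mA(x-x^*)+(\nabla h_-,\nabla h_+)$, where
\begin{gather*}
(Ax)_i=O_{i+1}^\top x_{i+1}-O_ix_{i-1}\quad(1<i<n),\\
(Ax)_1=O_2^\top x_2+x_1,\qquad(Ax)_n=x_n-O_nx_{n-1}.
\end{gather*}
Indeed, $Ax^*$ equals $2v_1/\sqrt m$ at site $1$ and vanishes elsewhere.

\item \textbf{Smoothness and the Minty condition.}
Since $\|A\|\le2$, Lemma~\ref{lem:cut} gives the stated Lipschitz constants. Next, $\ip{Ax}{x}=\|x_1\|^2+\|x_n\|^2\ge0$, so the linear part of $F$ satisfies the Minty inequality. For the rest,
\[
\ip{\nabla h_\pi}{x_\pi-x^*_\pi}
=\alpha\,\chi(\|x_\pi\|/R)\sum_t\phi(u_{t,\pi})(u_{t,\pi}-1)+\mu(x_\pi)\ip{x_\pi}{x_\pi-x^*_\pi}\ge0,
\]
because $\mu(x_\pi)>0$ only when $\|x_\pi\|>R\ge\|x^*\|$.

\item \textbf{Distant points have large residual.}
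Put $\hat x_i=(O_i\cdots O_2)^\top x_i$, with $\hat x_1=x_1$ and $\hat x_{n+1}=\hat x_n$. Put $\hat s_i=\hat x_i+\hat x_{i+1}$ and $\hat s_0=0$. In these coordinates, $(Ax)_i$ becomes $\hat s_i-\hat s_{i-1}$. Hence $\|\hat s_i\|\le\sqrt n\|Ax\|$. Solving backwards from $\hat x_n=\hat s_n/2$ gives $\|\hat x_i\|\le n^{3/2}\|Ax\|$, so $\|x\|\le n^2\|Ax\|$. For $\|x\|\ge R$ and $C_1$ large, it follows that
\[
\|F(x)\|\ge(R-2\sqrt N)/n^2-C\sqrt N\ge1 .
\]

\item \textbf{A small residual activates the last segment.}
We claim that
\begin{equation}\label{eq:active}
\|F(x)\|\le\tfrac1{48}\quad\Longrightarrow\quad\|x\|<R\ \text{ and }\ \max_\pi|u_{N,\pi}|>\tfrac1{10}.
\end{equation}
Step (iii) gives $\|x\|<R$, so both cutoffs equal $1$ near $x$. Put $y_i=\sqrt m\ip{v_i}{x_i}$ and $y_{n+1}=y_n$. Let $s_i=y_i+y_{i+1}$, $s_0=2$ and $e_i=\ip{v_i}{F(x)_i}$. The formula for $F$ gives
\[
s_i-s_{i-1}=\frac{e_i}{\sqrt m}+
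\begin{cases}
\alpha|\phi(u_{t,\pi})|/m, & i\text{ is a readout site of segment }t\text{ and player }\pi,\\
0, & i\text{ is a delay site.}
\end{cases}
\]
Over one segment, $\sum|e_i|/\sqrt m\le2\|F(x)\|\le\alpha/2$. Write $S_t=s_{4mt}$. Then
\begin{equation}\label{eq:S}
S_t\ge S_{t-1}-\tfrac\alpha2+\alpha\big(|\phi(u_{t,-})|+|\phi(u_{t,+})|\big).
\end{equation}
Also, every $s_i$ in segment $t$ lies in $[S_{t-1}-\frac\alpha2,\ S_{t-1}+\frac{5\alpha}2]$. So does $U_t:=u_{t,-}+u_{t,+}$, which is the mean of $s_i$ over the odd readout sites of the segment.

We show by induction that $S_t\ge\frac12$, starting from $S_0=2$. If $S_{t-1}\ge\frac12+\frac\alpha2$, this follows from \eqref{eq:S}. Otherwise $S_{t-1}\in[\frac12,\frac12+\frac\alpha2)$, and so $U_t\in[\frac14,\frac34]$. Suppose neither $\phi(u_{t,-})$ nor $\phi(u_{t,+})$ equals $-1$. Then both arguments lie in $(-\frac18,\frac18)\cup(\frac78,\infty)$, which puts $U_t$ outside $[\frac14,\frac34]$, a contradiction. Thus \eqref{eq:S} gives $S_t\ge S_{t-1}\ge\frac12$.

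In particular $U_N\ge\frac12-\frac\alpha2>\frac15$, which proves \eqref{eq:active}.

\item \textbf{The last segment stays hidden.}
List all delay sites, together with the last site of each segment, as $1=\ell_0<\ell_1<\cdots$. The list has $N(2m+1)$ entries. Let $T=2mN$; then $\ell_{T-1}<n$. For each $j$, the readout sites of a segment are either all at most $\ell_j$ or all larger. We may assume that there are exactly $T$ queries $x^1,\dots,x^T$, the last being the output.

We simulate the algorithm as follows. In round $j$, after receiving $x^j$:
\begin{enumerate}[(a)]
\item observe $O_ix^j_{i-1}$ and $O_i^\top x^j_i$ for every $i\ge\ell_{j-1}+2$;
\item observe the whole matrix $O_i$ for every $i\le\ell_j$;
\item return $f(x^j)$ and $F(x^j)$, computed with the terms $\Phi(u_{t,\pi})$ omitted for all segments whose readout sites exceed $\ell_{j-1}$.
\end{enumerate}
The answer in (c) is a function of the observations, so Lemma~\ref{lem:haar} applies to the simulation.

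For $\ell_{j-1}+2\le i\le n$, let $W_i^j$ be the subspace on which $O_i$ is known after (a) in round $j$. It has dimension at most $2T$ and contains $x^j_{i-1}$. Also let $W^j_{n+1}=\mathrm{span}(x^j_n)$ and $W^0_2=\{0\}$. Define
\[
\omega_i^j=\|P_{W_i^j}v_{i-1}\|,\qquad\kappa=\sqrt{2T/(d_0-2T)} .
\]
Condition on the observations up to and including (a) in round $j$. At this moment $O_{\ell_{j-1}+1}$ is known only on $W^{j-1}_{\ell_{j-1}+1}$. For each $i>\ell_{j-1}$, the vector $v_{i-1}$ depends only on $O_2,\dots,O_{i-1}$, so it is conditionally independent of $O_i$. Apply Lemma~\ref{lem:haar}(ii) with $Y=W^j_{i+1}$ and take expectations:
\[
\E\omega^j_{i+1}\le\kappa+
\begin{cases}
\E\omega_i^{j-1}, & i=\ell_{j-1}+1,\\
\E\omega_i^{j}, & \ell_{j-1}+2\le i\le n.
\end{cases}
\]
Since $\omega^0_2=0$, induction on $i$ gives $\E\omega^j_i\le(i-2)\kappa\le n\kappa$. By Markov's inequality and a union bound, all $\omega_i^j$ are at most $1/(20R)$, except with probability $20RTn^2\kappa$. This is at most $1/4$ for a choice of $d_0$ polynomial in $n$.

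On this event, $|\ip{v_i}{x^j_i}|\le\|x_i^j\|/(20R)$ for all $j$ and all $i>\ell_{j-1}$. Consider a term omitted in (c). If $\|x^j_\pi\|\le2R$, Cauchy--Schwarz gives $|u_{t,\pi}|\le\|x^j_\pi\|/(20R)\le\frac1{10}$, so the term and its gradient vanish. If $\|x^j_\pi\|>2R$, then $h_\pi$ vanishes near $x^j_\pi$. All simulated answers are therefore exact, and the simulation coincides with the real run.

The last segment is among those omitted in round $T$. Thus either $\|x^T\|\ge R$, or $|u_{N,\pi}|\le\frac1{10}$ for both players. By \eqref{eq:active}, $\|F(x^T)\|>1/48$. \qed
\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:noisy}}
\begin{enumerate}[(i)]
\item \textbf{The instance.}
Fix nondecreasing $C^\infty$ functions $\Psi,\Gamma:\R\to[0,1]$ as follows. The function $\Psi$ equals $0$ on $(-\infty,\frac1{10}]$ and $1$ on $[\frac78,\infty)$. The derivative $\Gamma'$ is at least $1$ on $[-\frac18,\frac18]$ and vanishes outside $[-\frac14,\frac14]$. Also fix a nondecreasing $C^\infty$ function $\psi$ with $\psi=0$ on $(-\infty,\frac12]$ and $\psi'=1$ on $[1,\infty)$.

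Let $v_1,\dots,v_N$ be a uniformly random orthonormal family in $\R^d$. Put $u_i=\ip{v_i}{x}$, $u_0=1$ and $x^*=\sum_iv_i$. Let $R=C_2\sqrt N$, with $C_2$ a large universal constant, and $M=3R\sqrt N$. For $0\le j\le N$ define
\begin{align*}
g_j(x)&=\sum_{i=1}^j\big[\Phi(u_i)-\Psi(u_{i-1})\Gamma(u_i)\big],\\
f_j(x)&=\chi(\|x\|/R)\,(g_j(x)-M)+R^2\psi(\|x\|/R).
\end{align*}
Set $g=g_N$ and $f=f_{N+1}=f_N$. In \eqref{eq:problem}, the maximizing player is absent.

Terms of $g$ whose indices have the same parity depend on disjoint coordinates $u_i$. So $\|\nabla^2g\|$ and $\|\nabla^3g\|$ are at most $C$. Also $\|\nabla g\|\le C\sqrt N$, and $|g|\le2R\sqrt N+N\le M$ for $\|x\|\le2R$. Lemma~\ref{lem:cut} therefore applies. The last term of $f$ has bounded second and third derivatives as well, which gives the Lipschitz bounds. Moreover,
\[
\nabla f(x)=\chi(\|x\|/R)\nabla g(x)+\tilde\mu(x)\,x,
\]
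where $\tilde\mu\ge0$, $\tilde\mu=0$ for $\|x\|\le R/2$, and $\tilde\mu(x)\|x\|\ge R$ for $\|x\|\ge R$.

\item \textbf{The Minty condition and the residual.}
The partial derivative of $g$ in $u_i$ is
\[
\partial_ig=\phi(u_i)-\Psi(u_{i-1})\Gamma'(u_i)-\Psi'(u_i)\Gamma(u_{i+1}),
\]
with the last term absent for $i=N$. It is nonpositive, and it vanishes when $u_i\ge1$. Hence $\ip{\nabla g}{x-x^*}=\sum_i(u_i-1)\partial_ig\ge0$. Since $\|x^*\|\le R/2$, also $\tilde\mu(x)\ip{x}{x-x^*}\ge0$. The Minty condition follows.

Suppose $\|\nabla f(x)\|\le\frac12$. Then $\tilde\mu(x)\|x\|\le\frac12+C\sqrt N\le R/8$ for $C_2$ large. This forces $\|x\|<R$ and $\tilde\mu(x)\le\frac14$. If some $u_i<\frac78$, take the first such $i$. Then $\Psi(u_{i-1})=1$, and either $\phi(u_i)=-1$ or $\Gamma'(u_i)\ge1$. Therefore $\ip{v_i}{\nabla f(x)}\le-1+\frac7{32}<-\frac12$, a contradiction. We have shown that
\begin{equation}\label{eq:active2}
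\|\nabla f(x)\|\le\tfrac12\quad\Longrightarrow\quad\|x\|<R\ \text{ and }\ u_N\ge\tfrac78 .
\end{equation}

\item \textbf{The oracle.}
At $x$, let $j=\max\{0\le i\le N:|u_i|>\frac1{10}\}$. Draw $\zeta\sim\mathrm{Bernoulli}(p)$ and return
\[
\nabla f_j(x)+\frac\zeta p\big(\nabla f_{j+1}(x)-\nabla f_j(x)\big).
\]
Every term of $g$ with index at least $j+2$ has zero value and gradient at $x$. So $\nabla f_{j+1}(x)=\nabla f(x)$, and the oracle is unbiased. The term with index $j+1$ has bounded value and gradient at $x$, because $|u_{j+1}|\le\frac1{10}$. The variance is therefore at most $C(1-p)/p$.

\item \textbf{The last stage stays hidden.}
Let $T=\lfloor N/(8p)\rfloor$. Let $c_t$ be the number of calls before the $t$th query that had $\zeta=1$, capped at $N$. Simulate the oracle by restricting the maximum that defines $j$ to $i\le c_t$.

In this simulation, given all the variables $\zeta$, the query $x^t$ depends only on $v_1,\dots,v_{c_t}$. Each later $v_i$ is uniform on the unit sphere of their orthogonal complement. By Markov's inequality,
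\[
\PP\big(\|x^t\|\le2R,\ |\ip{v_i}{x^t}|>\tfrac1{10},\ i>c_t\big)\le\frac{400R^2}{d-N}.
\]
For a choice of $d$ polynomial in $N/p$, the union of these events over $t\le T+1$ and $i\le N$ has probability at most $1/8$. Also $\PP(c_{T+1}=N)\le Tp/N\le1/8$.

Outside these events the simulated answers are the true ones. For $\|x^t\|\le2R$ the index $j$ is correct, and for $\|x^t\|>2R$ the answer does not depend on $j$. The output $x^{T+1}$ then has norm greater than $2R$ or satisfies $|u_N|\le\frac1{10}$. By \eqref{eq:active2}, its gradient has norm greater than $\frac12$. \qed
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:lower}}
Let $C_0\ge1$ bound the constants in Propositions~\ref{prop:exact} and~\ref{prop:noisy}, and set
\[
\beta=48C_0r,\qquad m=\Big\lfloor\frac{Lr}\ep\Big\rfloor,\qquad
N=\Big\lfloor\frac{D^2}{4\beta^2}\Big\rfloor,\qquad
p=\min\Big\{1,\frac{48^2C_0\ep^2}{\sigma^2}\Big\},
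\]
with $p=1$ if $\sigma=0$. For $c\le1/(96C_0)$, the hypothesis $r\le cD$ gives $N\ge1$ and $r=\max\{\ep/L,\sqrt{\ep/\rho}\}$. In particular $m\ge1$.

In either instance, replace $f$ by $48\ep\beta f(x/\beta)$, so that the field becomes $48\ep F(x/\beta)$, and scale the oracle in the same way. The Minty condition is preserved, with a solution of norm at most $2\beta\sqrt N\le D$. The field has Lipschitz constant at most $48C_0m\ep/\beta\le L$. Its Jacobian has Lipschitz constant at most $48C_0\ep/\beta^2\le\ep/r^2\le\rho$. The oracle variance is at most $\sigma^2$. A normalized residual above $1/48$ becomes a residual above $\ep$.

The two instances defeat algorithms with fewer than
\[
2mN\ge c'\,\frac{D^2}{r^2}\cdot\frac{Lr}\ep\qquad\text{and}\qquad
\frac N{8p}\ge c'\,\frac{D^2}{r^2}\cdot\frac{\sigma^2}{\ep^2}
\]
calls respectively, for a universal $c'>0$. The larger of the two right-hand sides is at least $c'\cQ/2$, and we use the corresponding instance. For $\sigma=0$ this is the first one, which permits function values. Averaging over the random instance yields a fixed instance on which the algorithm fails with probability at least $3/4$. \qed

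\section{Proof of Theorem~\ref{thm:constr}}
Use the epochs of Algorithm~\ref{alg:main}, starting in $\cX$, with the projected step
\[
z^k=\Pi_{\cX}\big(x^k-\eta F(x^k)\big),\qquad x^{k+1}=\Pi_{\cX}\big(x^k-\eta F(z^k)\big)
\]
and the parameters
\[
\eta=\frac1{2L},\qquad B^2=\frac{\delta}{8(L+\rho D)},\qquad K=\Big\lceil\frac{4LBD}\delta\Big\rceil .
\]
Return $\bar z$ from the first epoch that does not exit and has $\Lambda\le B^2$. All anchors and averages lie in $\cX$ by convexity.

For $y\in\cX$, the two projections satisfy
\[
\ip{x^k-\eta F(z^k)-x^{k+1}}{y-x^{k+1}}\le0,\qquad
\ip{x^k-\eta F(x^k)-z^k}{x^{k+1}-z^k}\le0 .
\]
Add these inequalities and use
\[
2\eta\ip{F(z^k)-F(x^k)}{z^k-x^{k+1}}\le\tfrac14\|x^k-z^k\|^2+\|z^k-x^{k+1}\|^2 .
\]
This gives the usual extragradient estimate
\begin{equation}\label{eq:eg}
2\eta\ip{F(z^k)}{z^k-y}\le\|x^k-y\|^2-\|x^{k+1}-y\|^2-\tfrac34\|x^k-z^k\|^2 .
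\end{equation}
For $y=x^*$ the left side is nonnegative. Summing over the epoch and using \eqref{eq:mid},
\[
\|a^+-x^*\|^2\le\|a-x^*\|^2-\tfrac14\|x^{\cK}-a\|^2-\tfrac38\Lambda .
\]
Every epoch before the last thus lowers $\|a-x^*\|^2$ by at least $B^2/4$, so there are at most $4D^2/B^2+1$ epochs.

In the last epoch, $V\le2B^2+2\Lambda/K\le4B^2$. Write $\bar F=\frac1K\sum_kF(z^k)$. For every $y\in\cX$,
\begin{align*}
\ip{F(\bar z)}{\bar z-y}
={}&\frac1K\sum_k\ip{F(z^k)}{z^k-y}-\frac1K\sum_k\ip{F(z^k)-F(\bar z)}{z^k-\bar z}\\
&+\ip{F(\bar z)-\bar F}{\bar z-y}.
\end{align*}
By \eqref{eq:eg}, the first term is at most $(\|a-y\|^2-\|x^K-y\|^2)/(2\eta K)\le2LBD/K\le\delta/2$. The second is at most $LV$ in absolute value, and the third is at most $\rho VD/2$ by Lemma~\ref{lem:avg}. These two total at most $(4L+2\rho D)B^2\le\delta/2$.

The assumed range of $\delta$ gives $B\le D$ and $4LBD/\delta\ge1$. The number of steps is therefore
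\[
O\Big(\frac{D^2}{B^2}\cdot\frac{LBD}{\delta}\Big)=O\big(LD^3\sqrt{L+\rho D}\;\delta^{-3/2}\big).
\]
Each step uses two evaluations of $F$ and two projections. \qed

\end{document}
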